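\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\m}{\mathsf m}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Singular Wright--Fisher equations]{On the sharp threshold for singular drifts in the Wright--Fisher stochastic heat equation}
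\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the stochastic heat equation on the line with Wright--Fisher white noise and a Borel drift $b$ that need not be bounded. We prove weak existence and uniqueness whenever $\int_0^1|b(z)|(z(1-z))^{\alpha-1}dz<\infty$. For locally integrable drifts, this test is also necessary for the existence of a front with bounded interface. The exponent $\alpha\approx0.776$ is not the one suggested by scaling. It measures how fast coalescing Brownian motions started from $n$ particles at one point approach the system that comes down from infinity. Past the threshold we construct renormalized solutions for a range of stronger singularities, and we exhibit a one-parameter family of distinct processes produced by drifts that concentrate at the value $0$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and Background}
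The frequency of an allele in a one-dimensional habitat is modelled by
\begin{equation}\label{spde}
\partial_tu=\tfrac12\partial_x^2u+b(u)+\sigma(u)\dot W,\qquad \sigma(z)=\sqrt{z(1-z)},
\end{equation}
where $\dot W$ is space-time white noise. The coefficient $\sigma$ is degenerate and not Lipschitz, and the natural notion of uniqueness is uniqueness in law. For the related super-Brownian equation, pathwise uniqueness can fail \cite{LS}.

Shiga \cite{Sh88} proved uniqueness in law for the classical drifts of population genetics, using a duality with Brownian motions that coalesce according to their intersection local time. Athreya and Tribe \cite{AT} treated a class of analytic drifts. Mueller, Mytnik and Ryzhik \cite{MMR} used Girsanov's theorem when $|b|\le C\sigma$.

Barnes, Mytnik and Sun \cite{BMS1} showed that the dual particle system comes down from infinity. If infinitely many particles start at one point, their number at a small time $t$ is of order $t^{-1/2}$. This rate is integrable, which allowed them in \cite{BMS2} to handle certain H\"older and discontinuous drifts, such as $\1_{\{z>0\}}-z$. Koskela and Tough \cite{KT} have extended the duality to a much larger class of measurable drifts. See \cite{MW} for super-Brownian motion with irregular drift.

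These results show that the noise regularizes the equation even where it vanishes. They raise the following question.
\begin{equation}\label{question}
\parbox{0.8\textwidth}{\emph{Exactly which drifts can Wright--Fisher noise regularize? What replaces the equation when the drift is too singular?}}
\end{equation}

For one-dimensional diffusions, the answer is given by the integral tests of Engelbert and Schmidt (see \cite{CE}) and by Le Gall's theory of measure-valued drifts \cite{LG}. For the heat equation with additive noise, distributional drifts are treated in \cite{ABLM}. For \eqref{spde} we know of no necessary condition, and of no result for drifts that blow up at $0$ or $1$. Near its zero set $u$ scales like a length, so power counting suggests that $z^{-\beta}$ is allowed for every $\beta<1$. This prediction turns out to be false.

\subsection{Definition and Main Results}
Let $\U$ be the set of Borel functions $f:\R\to[0,1]$ modulo null sets. With the weak$^*$ topology it is compact and metrizable. Write $p_t$ for the heat kernel of $\frac12\partial_x^2$, and put $\phi_*(x)=e^{-|x|}$.

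A \emph{solution with drift $B$} and initial value $f\in\U$ is an adapted $[0,1]$-valued field $u$, continuous on $(0,\infty)\times\R$ and defined on a filtered space carrying a white noise $W$, such that
\[
\ip{u_t}{\chi}=\ip f\chi+\int_0^t\big(\tfrac12\ip{u_s}{\chi''}+\ip{B_s}\chi\big)ds+\iint_0^t\sigma(u_s)\chi\,dW,\qquad\chi\in C_c^\infty(\R).
\]
Here $B$ is progressive and $\int_0^t\ip{|B_s|}{\phi_*}ds<\infty$ a.s.\ for all $t$. If $B=b(u)$, we say that $u$ solves \eqref{spde}. A function in $\U$ has \emph{bounded interface} if it equals $1$ on a left half-line and $0$ on a right half-line.

The rate of coming down from infinity from one point is the total mass of the very singular solution
\[
V_t(y)=t^{-1}F(y/\sqrt t)
\]
of $\partial_tV=\frac12V''-\frac12V^2$; see \cite{BMS1}. The profile $F$ is positive and even, and $F(y)\sim c|y|e^{-y^2/2}$ as $|y|\to\infty$ \cite{BPT}. The operator
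\[
\mathcal A=\tfrac12\partial_y^2+\tfrac y2\partial_y+1
\]
is self-adjoint on $\mathcal H=L^2(e^{y^2/2}dy)$ and has discrete spectrum. We define $\alpha$ by
\[
-\alpha/2=\text{the largest eigenvalue of }\mathcal A-F.
\]
In the notation of Mueller, Mytnik and Perkins \cite{MMP}, $\alpha=2\lambda_0-1$. They prove that $\frac12<\lambda_0<1$, so $0<\alpha<1$. The numerical value reported in \cite{HP} gives $\alpha\approx0.776$; we never use it.

For Borel $g:[0,1]\to\R$ put
\[
\varpi(dz)=(z(1-z))^{\alpha-1}\1_{(0,1)}(z)\,dz,\qquad \|g\|=|g(0)|+|g(1)|+\int|g|\,d\varpi .
\]
Call $b$ \emph{admissible} if $\|b\|<\infty$ and $b(0)\ge0\ge b(1)$.

\begin{theorem}\label{T1}
Let $b$ be admissible and $f\in\U$.
\begin{enumerate}
\item[(i)] Equation \eqref{spde} has a solution with initial value $f$, unique in law. The solutions form a Markov process with a Feller semigroup $Q^b_t$ on $\U$.
\item[(ii)] If $b(0)=b(1)=0$ and $f$ has bounded interface, then for each $t>0$, $u_t$ has bounded interface a.s.
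\end{enumerate}
\end{theorem}

The weight $\varpi$ cannot be improved.

\begin{theorem}\label{T2}
Let $b$ be Borel, with $b(0)=0$ and $\int_0^\ve|b|\,d\varpi=\infty$ for every $\ve>0$. If $u$ solves \eqref{spde}, then almost surely, for almost every $t$, either $u_t\equiv0$ or $u_t$ vanishes on no interval.
\end{theorem}

The symmetry $u\mapsto1-u$ now gives an answer to the first part of \eqref{question}.

\begin{corollary}\label{C}
Let $b$ be locally integrable on $(0,1)$ with $b(0)=b(1)=0$, and let $f$ have bounded interface. Equation \eqref{spde} has a solution from $f$ whose interface is a.s.\ bounded at each fixed time if and only if
\[
\int_0^1|b(z)|\,(z(1-z))^{\alpha-1}dz<\infty .
\]
In that case the solution is unique in law.
\end{corollary}

For the second part of \eqref{question}, we regard $b\varpi$ as a signed measure on the \emph{closed} interval $[0,1]$. The solution map extends to all signed measures, and even to some distributions.

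\begin{theorem}\label{T3}
There is $\eta>0$ with the following property. Let $b_n$ be admissible drifts vanishing at $0$ and $1$. Suppose that the measures $b_n\varpi$ are bounded in the dual of $C^\eta[0,1]$, and that $\int hb_n\,d\varpi\to\m(h)$ for every Lipschitz $h$.
\begin{enumerate}
\item[(i)] There is a Feller semigroup $Q^\m$, depending only on $\m$, such that $Q^{b_n}_tG\to Q_t^\m G$ uniformly on $[0,T]\times\U$ for all $G\in C(\U)$ and $T>0$. Hence the solutions converge in law in $C([0,\infty),\U)$.
\item[(ii)] The semigroups $Q^{\vartheta\delta_0}$, $\vartheta\in\R$, are pairwise distinct.
\end{enumerate}
\end{theorem}

The exponent enters through the next result, whose proof is postponed to Section \ref{S5}. Fix $\gamma\in(\max(\alpha,\frac12),1)$ for the rest of the paper.

\begin{proposition}\label{P}
Let $u$ solve \eqref{spde} with $b=0$ and $u_0=f$, and let $0<t\le1$. On $(0,1)$ the law of $u_t(0)$ is $q_t(f,z)\varpi(dz)$, and there are $C,\theta>0$, independent of $f$ and $t$, such that:
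\begin{enumerate}
\item[(i)] $q_t(f,z)\le Ct^{-\gamma/2}$ and $|q_t(f,z)-q_t(f,z')|\le Ct^{-C}|z-z'|^\theta$ for $z,z'\in[0,1]$;
\item[(ii)] $|q_t(f,0)-\Theta_t(f)|\le C$, where
\[
\Theta_t(f)=t^{-\alpha/2}\ip f{\psi_t}e^{-\ip f{V_t}},\qquad\psi_t(y)=t^{-1}\psi(y/\sqrt t),
\]
and $\psi$ is a fixed positive top eigenfunction of $\mathcal A-F$;
\item[(iii)] $\int_0^tq_s(f,0)\,ds\le Ct^{1-\alpha/2}$.
\end{enumerate}
\end{proposition}

\begin{remark*}
Start coalescing Brownian motions from $n$ particles at $0$, and let $a_n$ be the expected product of $1-f$ over their positions at time $t$. Shiga's duality gives $a_n=\E(1-u_t(0))^n$. Therefore $n^\alpha(a_n-a_\infty)\to\Gamma(\alpha)q_t(f,0)$. This is the interpretation of $\alpha$ given in the abstract.
\end{remark*}

\subsection{Examples of singular drifts}

\begin{example}[Power laws]
Let $b(z)=cz^{-\beta}\1_{(0,1)}(z)$ with $c\ne0$. A front with bounded interface exists if and only if $\beta<\alpha$. If $c<0$ and $\beta\ge\alpha$, there is no solution at all from a nonzero compactly supported $f$. Indeed $\E u_t\le p_t*f$, so Lemma \ref{Lvan} below shows that $u_t$ vanishes on distant intervals. Since $u_t\not\equiv0$ for small $t$, this contradicts Theorem \ref{T2}. For $c>0$, the theorem does not exclude solutions that vanish on no interval.
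\end{example}

\begin{example}[Drifts concentrating at a point]
The drifts $\vartheta\alpha n^\alpha\1_{(0,1/n)}$ tend to $0$ pointwise and in $L^1(0,1)$. Nevertheless the solutions converge to the process $Q^{\vartheta\delta_0}$, which differs from the driftless one if $\vartheta\neq0$. Informally, its drift is $\vartheta$ times a local time of the boundary of the zero set, like the one constructed for super-Brownian motion in \cite{H}. Theorem \ref{T3} also covers a Dirac drift at an interior point.
\end{example}

\begin{example}[Renormalization]
Let $\alpha\le\beta<\alpha+\eta$ and $\vartheta\in\R$. Put
\[
b_\ve=z^{-\beta}\1_{(\ve,1)}-c_\ve\1_{(0,\ve]},
\]
with $c_\ve$ chosen so that $\int b_\ve\,d\varpi=\vartheta$. As $\ve\downarrow0$ the solutions converge, and the limit corresponds to
\[
\m(h)=\vartheta h(0)+\int(h(z)-h(0))z^{-\beta}\varpi(dz).
\]
Our $\eta$ is small. We do not know whether the whole range $\alpha\le\beta<1$ can be renormalized.
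\end{example}

\subsection{Proof Strategy}
Duality is used only for polynomial drifts. The main point is a Lipschitz bound on $Q^b_t$ that depends on $b$ only through $\|b\|$. We couple two solutions so that their discrepancy is itself a Wright--Fisher population. A discrepancy of mass $m$ reaches parabolic scale $r$ with probability $O(m/r^2)$; this is the dual form of coming down from infinity. Once it is there, the drift creates new discrepancy of expected mass $O(\|b\|r^{3-\gamma})$. The total effect is $m\|b\|\sum_rr^{1-\gamma}$, which is small over short times.

For Theorem \ref{T2} we show that an integrable drift cannot prevent a free boundary from accumulating local time. For Theorem \ref{T3} we couple four solutions and show that the gradient of $Q_t^bG$ is H\"older continuous.

Several ingredients come from earlier work. The exponent, and the spectral analysis of $V$ for real data, are due to \cite{MMP}, where super-Brownian motion is studied. Testing the Wright--Fisher equation against super-Brownian log-Laplace solutions goes back to Tribe \cite{T} and is the method of \cite{BMS1}. Lemma \ref{Ldual} is a polynomial case of the dualities of \cite{Sh88,AT,KT}, with an extra drift. Freezing the noise coefficient to obtain a density is the idea of \cite{FP}. We also use Krylov's way of passing to the limit, Khasminskii's lemma, and an inequality of Doeblin--Fortet type.

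\subsection{Paper Outline}
Sections \ref{S2}, \ref{S3} and \ref{S4} prove Theorems \ref{T1}, \ref{T2} and \ref{T3}. Section \ref{S5} proves Proposition \ref{P} and does not depend on them. The positive constants $c,C,\theta$ may change from line to line.

\section{Proof of Theorem \ref{T1}}\label{S2}
\subsection{Duality and coupling}
A positive function $\phi$ is an \emph{$R$-weight} if $\phi(x)\le e^{|x-y|/R}\phi(y)$ for all $x,y$. Put $\|h\|_\phi=\ip{|h|}\phi$. For $G:\U\to\R$, let $[G]_\phi$ be its Lipschitz constant for this norm. The subscript $1$ refers to $\phi\equiv1$. By changing $f$ first on $\{\phi\le\phi'\}$ and then on the complement, we see that
\begin{equation}\label{min}
[G]_{\min(\phi,\phi')}\le\max([G]_\phi,[G]_{\phi'}).
\end{equation}

A drift is \emph{regular} if it is an admissible polynomial. Regular drifts have solutions \cite{Sh94}. Every admissible $b$ is a $\|\cdot\|$-limit of regular drifts with the same values at $0$ and $1$.

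A \emph{test functional} is either a product $\prod_{i\le k}\ip f{\chi_i}$ with $\chi_i\in C_c(\R)$, or $\ip{g(f)}\chi$ with $g$ a polynomial and $|\chi|\le C\phi_*$. The products span a dense subspace of $C(\U)$.

We state three lemmas, which are proved in Section \ref{Slem}.

\begin{lemma}\label{Ldual}
Let $b$ be regular. Solutions of \eqref{spde} are unique in law, and are strong Markov in their filtration with a Feller semigroup $Q^b$. If $G$ is a test functional, then $G_t=Q^b_tG$ has a derivative $\nabla G_t(f)\in L^1(\R)$, and $|\nabla G_t(f)|\le[G_t]_\phi\phi$ a.e.\ for every weight $\phi$.

Moreover, let $u$ be a solution with drift $b(u)+e$, and let $\tau\le T$ be a stopping time with $\E\int_0^\tau\|e_s\|_{\phi_*}ds<\infty$. Then
\begin{equation}\label{duh}
\E G_{T-\tau}(u_\tau)-G_T(u_0)=\E\int_0^\tau\ip{e_s}{\nabla G_{T-s}(u_s)}ds .
\end{equation}
\end{lemma}

A \emph{box of size $r$} is a set $D=(t-r^2,t]\times[x-r,x+r]$. We write $kD$ for the box of size $kr$ with the same $(t,x)$.

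\begin{lemma}\label{Lvan}
Let $D$ be a box of size $r\le1$, and let $w$ be a solution whose drift is nonpositive on $3D$. If $3D$ meets $\{t=0\}$, assume that $w_0=0$ there, and set $w=0$ at negative times. Then
\[
\P(w\not\equiv0\text{ on }D)\le Cr^{-4}\,\E\iint_{3D}w .
\]
\end{lemma}

We now describe the coupling. Fix a regular $b$, initial values $f^1,\dots,f^n$ with $n\le4$, and a mesh $r_0>0$. Consider a population whose individuals carry vectors $a\in\{0,1\}^n$, and let $u^i$ be the frequency of $\{a_i=1\}$. Call an individual \emph{mixed} if its vector is not constant, and let $v$ be the frequency of mixed individuals. Thus $|u^i-u^j|\le v$. The initial distribution of vectors at $x$ has marginals $f^i(x)$. When $n=2$ we choose it so that $v_0=|f^1-f^2|$.

The functions $\beta^+(z)=b^+(z)/(1-z)$ and $\beta^-(z)=b^-(z)/z$ are Lipschitz. For $y>0$, at rate $dy$, an individual sets to $1$ all coordinates $i$ with $\beta^+(u^i)>y$. Also at rate $dy$, it sets to $0$ all coordinates with $\beta^-(u^i)>y$. Cut space-time into cells of duration $r_0^2$ and width $r_0$, and cut the line $\{t=0\}$ into initial cells of width $r_0$. A mixed individual is labelled by the cell in which its vector last changed, or by its initial cell if it never changed.

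Formally, the frequencies $w_k$ of the types (vector, label) solve heat equations with these mutation fluxes and with noise covariance $w_k(\1_{\{k=l\}}-w_l)$. The fluxes are bounded, Lipschitz in the frequencies, and preserve the simplex. So a solution is obtained in the usual way as a weak limit of stepping stone models; see \cite{Sh88,Sh94}. First moments show that no mass escapes to distant labels. Any sum of frequencies is a solution with bounded drift, and each $u^i$ solves \eqref{spde}.

Let $J$ be the flux of changes that result in a mixed individual. Every change alters some coordinate, and a constant vector becomes mixed at rate $O(v)$. Hence, for a constant $L$ depending on $b$,
\begin{equation}\label{J}
J+|b(u^i)-b(u^j)|\le2S,\qquad S:=\min\Big(Lv,\sum_i|b(u^i)|\Big).
\end{equation}
Write $v=v^0+v^1$, where $v^0$ is the frequency of the initial labels. Then $v^0$ has nonpositive drift, while $v^1$ starts from $0$ and has drift at most $J$.

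Finally, with $\E_f^b$ denoting expectation for the solution from $f$, put
\[
K^b_g(R)=\sum_{r\in\{R,R/2,\dots\}}r^{-2}\sup_f\E^b_f\int_0^{r^2}\!\!\int_{-r}^r|g(u_t(x))|\,dx\,dt .
\]

\begin{lemma}\label{Lemb}
Let $100r_0\le R\le1$, let $\phi$ be an $R$-weight, let $g$ be continuous, and let $L>0$. There is an absolute constant $C$ such that
\[
\E\int_0^{R^2}\Big\|\min\Big(Lv,\sum_i|g(u^i)|\Big)\Big\|_\phi dt\le C\big(K^b_g(R)+Lr_0^2\big)\Big(\|v_0\|_\phi+\E\int_0^{R^2}\|J\|_\phi dt\Big).
\]
\end{lemma}

\subsection{A priori estimates}
Proposition \ref{P}(i) gives
\begin{equation}\label{K0}
K_g^0(R)\le C\|g\|R^{1-\gamma},\qquad R\le1.
\end{equation}
Given an admissible $b$, take $\Lambda\ge2+\|b\|$ and put $R_\Lambda=(c_0/\Lambda)^{1/(1-\gamma)}$, where $c_0$ is a sufficiently small absolute constant.

\begin{proposition}\label{Pocc}
Let $R\le1$, let $\phi$ be an $R$-weight with $\sup\phi/\phi_*<\infty$, let $|\chi|\le\phi$, and let $\|g\|<\infty$. Put $U_t(f)=\E_f^0\int_0^t\ip{g(u_s)}\chi ds$.
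\begin{enumerate}
\item[(i)] Let $u$ be a solution with drift $B$, and let $\tau\le T\le R^2$ be a stopping time with $\E\int_0^\tau\|B_s\|_{\phi_*}ds<\infty$. Then
\begin{equation}\label{star}
\Big|\E\int_0^\tau\ip{g(u_s)}\chi ds+\E U_{T-\tau}(u_\tau)-U_T(u_0)\Big|\le CK^0_g(R)\,\E\int_0^\tau\|B_s\|_\phi ds .
\end{equation}
\item[(ii)] If $b$ is admissible and $R\le R_\Lambda$, then every solution of \eqref{spde} satisfies
\[
\E\int_0^{R^2}\|g(u_s)\|_\phi ds\le C\|g\|R^{2-\gamma}\|1\|_\phi .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
First let $g$ be a polynomial, and couple two driftless solutions. Then $J=0$, and $|g(u^1)-g(u^2)|\le\min(Lv,|g(u^1)|+|g(u^2)|)$ for some $L$. Lemma \ref{Lemb} with $r_0\to0$ gives
\begin{equation}\label{LipU}
[U_t]_\phi\le CK_g^0(R),\qquad t\le R^2.
\end{equation}
Apply \eqref{duh} with $b=0$, terminal time $t$ and stopping time $\tau\wedge t$, and integrate over $t\in[0,T]$. This yields
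\begin{equation}\label{exact}
\E\int_0^\tau\ip{g(u_s)}\chi ds+\E U_{T-\tau}(u_\tau)-U_T(u_0)=\E\int_0^\tau\ip{B_s}{\nabla U_{T-s}(u_s)}ds,
\end{equation}
and \eqref{star} follows for polynomials.

Taking $\chi=\phi$ and $g\ge0$, we get
\begin{equation}\label{occ0}
\E\int_0^\tau\|g(u_s)\|_\phi ds\le C\|g\|\Big(R^{2-\gamma}\|1\|_\phi+R^{1-\gamma}\,\E\int_0^\tau\|B_s\|_\phi ds\Big).
\end{equation}
This is an inequality between two finite measures on $[0,1]$, tested on nonnegative polynomials. It therefore holds for all Borel $g$. With \eqref{K0}, it extends \eqref{star} to all $g$ by density.

For (ii), stop when $\int_0^t\|b(u_s)\|_{\phi_*}ds$ reaches $k$, and take $g=b$ in \eqref{occ0}. The last term is finite and can be absorbed, because $C\Lambda R^{1-\gamma}\le\frac12$. Let $k\to\infty$, and apply \eqref{occ0} once more.
\end{proof}

These estimates also hold conditionally on $\F_s$ for the shifted solution. Taking $\phi=e^{-|x|/r}$ gives
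\begin{equation}\label{Kb}
K_g^b(R)\le C\|g\|R^{1-\gamma},\qquad R\le R_\Lambda.
\end{equation}
By subdivision and Khasminskii's lemma, every solution of \eqref{spde} satisfies
\begin{equation}\label{mom}
\Big\|\iint_D|g(u)|\Big\|_{L^k(\P)}\le C_k\Lambda^C\|g\|r^{3-\gamma}
\end{equation}
for boxes $D\subset(0,\infty)\times\R$ of size $r\le1$.

\begin{proposition}\label{Plip}
Let $b$ be regular, $R\le R_\Lambda$, $\phi$ an $R$-weight, and $t\le R^2$. If $r_0$ is small enough, then
\begin{gather}
\E\int_0^{R^2}\|S\|_\phi ds+\E\|v^1_t\|_\phi\le C\Lambda R^{1-\gamma}\|v_0\|_\phi,\qquad\E\|v_t\|_\phi\le C\|v_0\|_\phi,\label{v1}\\
\P(v^0_{R^2}\not\equiv0)\le CR^{-2}\|v_0\|_1.\label{v0}
\end{gather}
Consequently, for bounded $G$,
\begin{equation}\label{DF}
[Q^b_tG]_\phi\le C[G]_\phi,\qquad[Q^b_{R^2}G]_1\le CR^{-2}\|G\|_\infty+C\Lambda R^{1-\gamma}[G]_1 .
\end{equation}
The last term can be dropped if $b=0$.
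\end{proposition}

\begin{proof}
Assume $\|v_0\|_\phi<\infty$. Since $S\le Lv$, Gronwall's lemma shows that $\E\int_0^{R^2}\|S\|_\phi$ is finite. Apply Lemma \ref{Lemb} with $g=b$, use \eqref{J} and \eqref{Kb}, and absorb the term containing $J$. This bounds $S$. The other bounds in \eqref{v1} follow from the mild equations, since $p_s*\phi\le C\phi$ for $s\le R^2$.

For \eqref{v0}, cover $\{R^2\}\times\R$ by boxes of size $R/4$ and apply Lemma \ref{Lvan} to $v^0$. Finally,
\[
|G(u^1_t)-G(u^2_t)|\le2\|G\|_\infty\1_{\{v^0_t\not\equiv0\}}+[G]_1\|v^1_t\|_1,
\]
and $v^1=0$ if $b=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}(i)}
Choose regular drifts $b_n$ with $\|b_n-b\|\to0$, and let $G$ be a product test functional. Iterating \eqref{DF} bounds $[Q_t^{b_n}G]_{\phi_*}$ uniformly in $n$ and $t\le T$. If $u$ is any solution of \eqref{spde}, then \eqref{duh} and \eqref{mom} give
\begin{equation}\label{stab}
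|\E G(u_t)-Q_t^{b_n}G(u_0)|\le C(G,T,\Lambda)\|b-b_n\|,\qquad t\le T.
\end{equation}
The same estimate between $b_n$ and $b_m$ shows that $Q_t^{b_n}G$ converges uniformly on $[0,T]\times\U$. The limits define a Feller semigroup $Q^b$. The conditional form of \eqref{stab} says that every solution is Markov with this semigroup, which proves uniqueness. It also shows that $b\mapsto Q^b_tG$ is Lipschitz on $\|\cdot\|$-bounded sets.

For existence, let $u^n$ be the solution with drift $b_n$. Decompose the heat kernel in its mild equation into dyadic parabolic scales. By \eqref{mom}, an increment of the drift term over parabolic distance $d\le1$ has $L^k(\P)$-norm at most
\[
C_k\Lambda^C\sum_{r\le1\text{ dyadic}}\min(1,d/r)r^{2-\gamma}+C_k\Lambda^Cd\le C_k\Lambda^Cd .
\]
The usual estimates of the other two terms then give, for $s\le s'\le T$ and $d=|s-s'|^{1/2}+|x-x'|\le1$,
\begin{equation}\label{holder}
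\|u^n_s(x)-u^n_{s'}(x')\|_{L^k(\P)}\le C_{k,T}\Lambda^Cs^{-1/4}d^{1/2}.
\end{equation}
The factor $s^{-1/4}$ comes only from $p_s*f$. Thus $u^n-p*f$ is tight in $C([0,\infty)\times\R)$.

Let $u$ be a limit point of $u^n$. The bound \eqref{mom} with $k=1$ passes to $u$ for continuous $g$, and hence for Borel $g$. Replacing $b_n(u^n)$ by $b_m(u^n)$, and $b(u)$ by $b_m(u)$, therefore costs $O(\|b_n-b_m\|+\|b-b_m\|)$ in local $L^1$ norms. Letting $n\to\infty$ and then $m\to\infty$ shows that $u$ solves the martingale problem for \eqref{spde}. A white noise is then obtained on an extension of the space. \qed

\subsection{Proof of Theorem \ref{T1}(ii)}
Fix $t>0$, and first let $b$ be regular with $b(0)=0$. Say that $G:\U\to[0,1]$ has \emph{type $(A,a)$} if it is $1$-Lipschitz for the weight
\[
A\min(1,e^{(x-a)/R}),\qquad R=A^{-1/4}.
\]
Put $\theta=(1-\gamma)/8$. Suppose that $G$ has type $(A,a)$ with $A\ge A_*$, where $A_*$ is large depending on $\Lambda$ and $t$. By \eqref{DF}, $Q^b_{R^2}G$ is $1$-Lipschitz for the weight $CAe^{(x-a)/R}$ and for the constant weight $A^{1-\theta}$. By \eqref{min}, it has type
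\[
\big(A^{1-\theta},\,a-R\log(CA^\theta)\big).
\]
Repeat this until the first parameter falls below $A_*$. The total time used is at most $CA_*^{-1/2}\le t$. The total shift of $a$ is bounded independently of $A$. For the remaining time, use the first inequality in \eqref{DF}.

Apply this to $G(f)=\min(1,A\int_a^{a+k}f)$, and compare $f$ with the zero solution. We obtain
\[
Q^b_tG(f)\le C(\Lambda,t)\int f(x)\min(1,e^{x-a})\,dx .
\]
By \eqref{stab}, this holds for every admissible $b$ with $b(0)=0$. Letting $A,k\to\infty$ bounds $\P(u_t\not\equiv0\text{ on }[a,\infty))$ by the same quantity, which tends to $0$ as $a\to\infty$. The left half-line is handled by symmetry. \qed

\subsection{Proofs of Lemmas \ref{Ldual}--\ref{Lemb}}\label{Slem}

\begin{proof}[Proof of Lemma \ref{Ldual}]
Take $d\ge\max(1,\deg b)$. For large $\mu$, the Bernstein coefficients of degree $d$ of $z+b(z)/\mu$ lie in $[0,1]$. So there is a multi-affine map $\Pi:[0,1]^d\to[0,1]$ with $\Pi(z,\dots,z)=z+b(z)/\mu$.

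Write $G(f)=\tilde\E H_0(f(\xi^1_0),\dots,f(\xi^k_0))$, where $H_0$ is random, bounded and multi-affine, and each $\xi_0^i$ has density at most $C\phi_*$. Let the particles $\xi^i$ move as Brownian motions, with two kinds of transitions.
\begin{itemize}
\item At rate $\mu$, particle $i$ splits into $d$ particles. In $H$, the variable $z_i$ is replaced by $\Pi$ of the new variables.
\item At rate $d\ell^{ij}_t=\delta_0(\xi^i_t-\xi^j_t)dt$, particles $i$ and $j$ merge. In $H$, we set $z_i=z_j=z$ and replace $z^2$ by $z$.
\end{itemize}
Neither transition increases $\sup|H|$. The particles are dominated by branching Brownian motion, so up to time $T$ their intensity is at most $C_T\phi_*$.

Define $G_t(f)=\tilde\E H_t(f(\xi_t))$. Its derivative is given by
\[
\ip e{\nabla G_t(f)}=\tilde\E\sum_ie(\xi_t^i)\,\partial_iH_t(f(\xi_t)).
\]
Differentiating in the directions $(1-f)\1_E$ and $-f\1_E$, and subtracting, gives $|\nabla G_t|\le[G_t]_\phi\phi$. For smooth $f$, Dynkin's formula reads
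\[
dG_t(f)=\ip{\tfrac12f''+b(f)}{\nabla G_t(f)}dt+\tilde\E\sum_{i<j}\partial_i\partial_jH_t\,\sigma^2(f(\xi^i_t))\,d\ell_t^{ij}.
\]

Apply It\^o's formula to $G_{T-s}(u^\ve_s)$, where $u^\ve=p_\ve*u$. The Laplacians cancel. The remaining first-order term is
\[
\ip{p_\ve*(b(u)+e)-b(u^\ve)}{\nabla G_{T-s}(u^\ve)}ds.
\]
Its expected integral converges to the right side of \eqref{duh}, by the intensity bound. With $t=T-s$, the remaining second-order term is
\[
\tilde\E\sum_{i<j}\partial_i\partial_jH_t\Big[\int p_\ve(\xi^i_t-y)p_\ve(\xi^j_t-y)\sigma^2(u_s(y))\,dy\,dt-\sigma^2(u^\ve_s(\xi^i_t))\,d\ell_t^{ij}\Big].
\]
As in \cite{AT}, its integral tends to $0$ by the occupation times formula and the continuity of $u$ and of Brownian local time. It is dominated by a constant times the sum over pairs of their maximal local times, which is integrable. This proves \eqref{duh}.

Taking $e=0$, and conditioning at a stopping time, gives uniqueness and the strong Markov property. For $t>0$ the particle positions have a joint density, so $G_t$ is weak$^*$ continuous. For product functionals, the weak equation shows that $G_t\to G$ uniformly as $t\to0$.
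\end{proof}

\begin{proof}[Proof of Lemma \ref{Lvan}]
Write $m=\E\iint_{3D}w$. Let $\chi$ be a cutoff equal to $1$ on $\frac52D$ and vanishing near the parabolic boundary of $3D$. The mild equation for $\chi w$ gives
\[
w\le Cr^{-3}\iint_{3D}w+Z\quad\text{on }2D,
\]
where $Z$ is the stochastic convolution of $\chi\sigma(w)$. The factorization method \cite{DKZ} gives $\E\sup_{2D}|Z|^8\le C\E\iint_{3D}\sigma(w)^8\le Cm$. Let $\tau$ be the first time that $w>\frac12$ somewhere in $2D$. Then $\P(\tau<\infty)\le Cr^{-3}m$.

Let $\zeta$ be a smooth $[0,1]$-valued function at scale $r$, equal to $0$ on $D$ and to $1$ outside $2D$, up to the top time of $D$. Put
\[
\phi=Ar^{-2}\big[(\zeta+\ve)^{-2}-(1+\ve)^{-2}\big].
\]
We have $|\partial_t\phi|+|\phi''|\le CAr^{-4}(\zeta+\ve)^{-4}$ and $\phi^2\ge A^2r^{-4}[\frac12(\zeta+\ve)^{-4}-1]$. Hence, for a large absolute constant $A$ and all $\ve\le1$,
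\[
\partial_t\phi+\tfrac12\phi''+(r\ve)^{-4}\1_D\le\tfrac14\phi^2+A^2r^{-4}\1_{2D}.
\]
The process
\[
\exp\Big(-\ip{w_t}{\phi_t}-(r\ve)^{-4}\iint_{D\cap\{s\le t\}}w\Big)
\]
starts from $1$. Before $\tau$ we have $\sigma^2(w)\ge w/2$ on $2D$, so its drift is at least $-A^2r^{-4}\ip{w_t}{\1_{2D}}$. Take expectations and let $\ve\to0$. This gives $\P(\iint_Dw>0,\tau=\infty)\le A^2r^{-4}m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lemb}]
Let $w^j$ be the frequency of the label $j$, and let $(t_j,x_j)$ be a corner at the bottom of its cell. Let $m_j$ be the integral of $v_0$, or the expected integral of $J$, over the part of that cell in $\{t\le R^2\}$. Outside its cell, $w^j$ has nonpositive drift. Also $\E w^j$ is at most the heat flow of a source of mass $m_j$ supported in the cell.

Let $N_j$ be the set of points with $t\ge t_j$ that lie within parabolic distance $20r_0$ of $(t_j,x_j)$. Since $v=\sum_jw^j$,
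\begin{equation}\label{split}
\min\Big(Lv,\sum_i|g(u^i)|\Big)\le L\sum_jw^j\1_{N_j}+\sum_j\sum_i|g(u^i)|\1_{\{w^j>0\}}\1_{N_j^c}.
\end{equation}
The $j$th term of the first sum contributes at most $CLr_0^2\phi(x_j)m_j$.

For the second sum, cover $([t_j,R^2]\times\R)\setminus N_j$ by Whitney boxes $D$ such that $3D$ misses the cell. We can do this with a bounded number of boxes of each size $r\in\{R,R/2,\dots\}$ within distance $Cr$ of the cell, and one row of boxes of size $R$ at distances of order $kR$, $k\ge1$.

By Lemma \ref{Lvan}, $w^j$ charges a box of the first kind with probability at most $Cm_j/r^2$. It charges the $k$th box of the row with probability at most $Cm_jR^{-2}e^{-ck^2}$. Apply the strong Markov property of $u^i$ at the first time that $w^j$ charges $D$. The conditional mean of the remaining integral of $|g(u^i)|$ over $D$ is at most $r^2$ times the corresponding summand of $K^b_g(R)$. On these boxes $\phi\le C\phi(x_j)$, respectively $\phi\le e^{Ck}\phi(x_j)$.

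So the $j$th term of the second sum in \eqref{split} contributes at most $CK_g^b(R)\phi(x_j)m_j$. Finally, $\sum_j\phi(x_j)m_j\le C(\|v_0\|_\phi+\E\int_0^{R^2}\|J\|_\phi)$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S3}
Put $B=b(u)$, and note that $B=0$ where $u=0$. Suppose that the conclusion fails. Then there is a bounded stopping time $\tau$ with $\E\int_0^\tau\|B_s\|_{\phi_*}ds<\infty$ such that the set
\[
\mathcal S=\{(\omega,s):s<\tau,\ u_s\not\equiv0,\ u_s\text{ vanishes on an interval}\}
\]
has positive measure for $d\P\,ds$.

For small $R$, let $\zeta(y)=AR^{-2}\sech(y/R)$. The constant $A\ge1$ is chosen so that $V_t\le\frac\alpha4\zeta$ for $t\in[R^2/2,R^2]$. Define
\begin{gather*}
M_s^x=\ip{u_s}{\zeta(\cdot-x)},\qquad Z_s=\{x:M^x_s\le2\log(1/R)\},\\
\mathcal Q^x_s=R^{\alpha-2}\1_{Z_s}(x)\int_0^{R^2}q_t(u_s(x+\cdot),0)\,dt,\\
I(R)=R^{-1}\,\E\int_0^\tau\!\!\int\mathcal Q^x_s\,\phi_*(x)\,dx\,ds .
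\end{gather*}
Roughly, $I(R)$ counts the boxes of size $R$ that produce boundary local time.

\begin{lemma}\label{Llow}
$\liminf_{R\downarrow0}I(R)>0$.
\end{lemma}

\begin{lemma}\label{Lup}
$\lim_{R\downarrow0}I(R)=0$.
\end{lemma}

These two lemmas contradict each other, which proves Theorem \ref{T2}. We now prove them.

\begin{proof}[Proof of Lemma \ref{Llow}]
Let $\Phi$ be the bounded function with $\Phi(0)=0$ and $\Phi'(M)=(M-1)^+e^{-M}$. Then $\Phi''\ge-\Phi'$. Also $\zeta''\ge R^{-2}\zeta-2\zeta^2$. Abbreviate $M=M^x_s$ and $N=R^2\ip{u_s}{\zeta^2(\cdot-x)}$, so that $N\le AM$. By It\^o's formula, the drift of $\Phi(M)$ is at least
\begin{equation}\label{lyap}
\Phi'(M)\Big[R^{-2}\big(\tfrac12M-\tfrac32N\big)-\ip{|B_s|}{\zeta(\cdot-x)}\Big].
\end{equation}

We claim that, for small $R$,
\begin{equation}\label{claim}
\tfrac32N\Phi'(M)\le\tfrac14M\Phi'(M)+C\mathcal Q^x_s+CR^{3/2}.
\end{equation}
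This is immediate if $M\le1$, if $M>2\log(1/R)$, or if $N\le M/6$. In the remaining case, choose a constant $A'$ with $R^2\zeta\le\frac1{12}$ outside $[-A'R,A'R]$. Then $\int_{|y-x|\le A'R}u_s\ge cR^2$. So for $t\in[R^2/2,R^2]$,
\[
\Theta_t(u_s(x+\cdot))\ge cR^{-\alpha}e^{-\alpha M/4}\ge cR^{-\alpha/2}.
\]
This dominates the error in Proposition \ref{P}(ii). Hence $\mathcal Q^x_s\ge ce^{-M/4}\ge cN\Phi'(M)$, which proves \eqref{claim}.

Integrate \eqref{lyap} against $R\phi_*(x)\,dx\,ds$ up to $\tau$ and take expectations. The term containing $B$ is $\E\int_0^\tau\int|B_s(y)|k_s(y)\,dy\,ds$, where
\[
k_s(y)=R\int\Phi'(M^x_s)\zeta(y-x)\phi_*(x)\,dx\le C\phi_*(y).
\]
If $u_s(y)>0$, then $M^x_s\ge c/R$ near $y$, so $k_s(y)\to0$. This term therefore tends to $0$, and \eqref{claim} gives
\[
R^{-1}\,\E\int_0^\tau\!\!\int M^x_s\Phi'(M^x_s)\phi_*(x)\,dx\,ds\le CI(R)+o(1).
\]

On $\mathcal S$, as $R\to0$, $M^x_s$ tends to $0$ at one fixed point $x$ and to $\infty$ at another. Since $|\partial_xM|\le M/R$, the set between these points on which $2\le M\le3$ has measure at least $cR$. Fatou's lemma completes the proof.
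\end{proof}

\begin{proof}[Proof of Lemma \ref{Lup}]
By the assumption on $b$, there are Borel functions $0\le g_n\le|b|/n$, supported in $(0,1/n)$, with $\|g_n\|=1$. Proposition \ref{P}(i) gives
\[
\int g_nq_t(f,\cdot)\,d\varpi\to q_t(f,0)
\]
uniformly in $f$, with the bound $Ct^{-\gamma/2}$. By Proposition \ref{P}(iii), \eqref{K0} and dominated convergence,
\[
\limsup_{n\to\infty}K^0_{g_n}(R)\le CR^{1-\alpha}.
\]

For $R\le\frac12$, the function $\phi_s(x)=\phi_*(x)e^{-\dist(x,Z_s)/(2R)}$ is an $\F_s$-measurable $R$-weight. We take it to be zero if $Z_s$ is empty. On $\{s<\tau\}$, apply \eqref{star} conditionally on $\F_s$, with $g=g_n$, $\chi=\phi=\phi_s$, horizon $R^2$, and stopping at $\tau$.

Let $n\to\infty$. The occupation term disappears because $g_n\le|b|/n$. The terminal term vanishes unless $\tau<s+R^2$, and in the limit it is at most $CR^{2-\alpha}$. Integrating over $s$, we obtain
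\[
R^{3-\alpha}I(R)\le CR^{4-\alpha}+CR^{3-\alpha}\,\E\int_0^\tau\!\!\int|B_r(y)|\sup_{(r-R^2)^+\le s\le r}\phi_s(y)\,dy\,dr .
\]
If $r>0$ and $u_r(y)>0$, then by continuity $\dist(y,Z_s)$ is bounded below for these $s$ when $R$ is small. So the supremum tends to $0$, and dominated convergence applies.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S4}
Fix $T$ and a product test functional $G$. Let $b,b'$ be admissible drifts vanishing at $0$ and $1$. Put
\[
g=b'-b,\qquad\Lambda=2+\|b\|+\|b'\|,\qquad\ve=\sup\Big\{\Big|\int hg\,d\varpi\Big|:\|h\|_\infty+\operatorname{Lip}(h)\le1\Big\}.
\]
In this section, $X\lesssim Y$ means $X\le C(G,T)\Lambda^CY$ with an absolute exponent $C$. The theorem rests on the following estimate.

\begin{proposition}\label{Pweak}
There is an absolute $\theta>0$ such that $|Q_t^{b'}G-Q_t^bG|\lesssim\ve^\theta$ on $[0,T]\times\U$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T3}]
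(i) Let $S_kh$ be the convolution of the even periodic extension of $h$ with a smooth even probability kernel of scale $2^{-k}$. Then
\[
\|S_kh\|_{C^\eta}\le C2^{k\eta}\|h\|_\infty,\qquad\|S_kh-h\|_{C^\eta}\le C2^{-k(1-\eta)}\operatorname{Lip}(h).
\]
Define admissible drifts $b_n^k$, vanishing at $0$ and $1$, by $b_n^k\varpi=S_k^*(b_n\varpi)$. They satisfy $\|b_n^k\|\le C2^{k\eta}$. The quantity $\ve$ for the pair $b_n^k,b_n^{k+1}$ is at most $C2^{-k(1-\eta)}$.

For fixed $n$, $\|b_n^k-b_n\|\to0$ as $k\to\infty$. So \eqref{stab} and Proposition \ref{Pweak} give
\[
|Q_t^{b_n}G-Q_t^{b_n^k}G|\le C\sum_{j\ge k}2^{j(C\eta-\theta(1-\eta))}.
\]
If $\eta$ is a small enough absolute constant, this tends to $0$ as $k\to\infty$, uniformly in $n$. For fixed $k$, $b_n^k$ converges in $\|\cdot\|$ to the drift associated with $S^*_k\m$.

Thus $Q^{b_n}_tG$ converges uniformly, and the limit depends only on $\m$. A uniform limit of Feller semigroups is a Feller semigroup. Convergence of the processes follows from \cite[Theorem 4.2.5]{EK}.

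(ii) Take $b_n=\vartheta\alpha n^\alpha\1_{(0,1/n)}$, $\chi=\sech$, and $f\equiv\sqrt t$. The quantity
\[
I_n=\E\int_0^t\ip{b_n(u_s)}\chi ds=\E\ip{u_t-f}\chi-\tfrac12\int_0^t\E\ip{u_s}{\chi''}ds
\]
has a limit $I$ that is determined by $Q^{\vartheta\delta_0}$. Since $b_n$ has one sign, \eqref{star} and \eqref{K0} give
\[
|I-\vartheta P_t|\le C|\vartheta|t^{(1-\gamma)/2}|I|,\qquad P_t=\|\chi\|_1\int_0^tq_s(f,0)\,ds .
\]
By Proposition \ref{P}(ii), $P_t>0$ for small $t$. Hence $I/P_t\to\vartheta$ as $t\downarrow0$, so the semigroup determines $\vartheta$.
\end{proof}

By \eqref{stab}, it suffices to prove Proposition \ref{Pweak} for regular $b,b'$. Write $G_t=Q^b_tG$. Iterating the two inequalities in \eqref{DF} with $R=R_\Lambda$ gives, for $t\le T$,
\[
[G_t]_1\lesssim1,\qquad[G_t]_{\phi_*}\le[G]_{\phi_*}C^{1+T/R_\Lambda^2}.
\]
By \eqref{min}, there is $1\le A\lesssim1$ such that
\begin{equation}\label{wide}
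[G_t]_{\phi_A}\lesssim1,\qquad\phi_A(x)=\min(1,e^{A-|x|}).
\end{equation}
For an interval $I$, let $f^{I,k}$ equal $k$ on $I$ and $f$ elsewhere. Put
\[
a_{I,t}(f)=|I|^{-1}\big(G_t(f^{I,1})-G_t(f^{I,0})\big).
\]
We need two lemmas, which are proved after the proposition.

\begin{lemma}\label{Lgrad}
If $|I|=\rho\le1$ and $2\sqrt\rho\le t\le T$, then $|\nabla G_t(f)-a_{I,t}(f)|\lesssim\rho^\theta$ a.e.\ on $I$.
\end{lemma}

\begin{lemma}\label{Lcan}
If $u$ is a solution with drift $b'(u)$, $|I|\le1$ and $\delta\le1$, then
\[
\Big|\E\Big[\int_s^{s+\delta}\!\!\int_Ig(u)\,dx\,dr\Bigm|\F_s\Big]\Big|\lesssim\ve^\theta.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{Pweak}]
We may assume $\ve\le1$. Let $u$ be the solution with drift $b'(u)$. By \eqref{duh}, we must estimate
\[
\E\int_0^t\!\!\int g(u_s(x))\,\nabla G_{t-s}(u_s)(x)\,dx\,ds .
\]
Take $\rho\le\frac12$ and $\delta=\rho^{10}$. Discard the region $|x|>A+\log(1/\rho)$, and two time strips of length of order $\sqrt\rho$ at $0$ and $t$. By \eqref{wide} and \eqref{mom}, this costs $\lesssim\rho^\theta$.

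Tile the rest by $\lesssim\rho^{-12}$ rectangles $[s_0,s_0+\delta]\times I$ with $|I|=\rho$, $s_0\ge\sqrt\rho$ and $t-s_0-\delta\ge2\sqrt\rho$. The integral of $|g(u)|$ over their union has $L^2(\P)$-norm $\lesssim\log(1/\rho)$. By Lemma \ref{Lgrad}, we may replace $\nabla G_{t-s}(u_s)$ by $a_{I,t-s}(u_s)$ at cost $\lesssim\rho^\theta$.

Next we freeze the time. Let $\Delta$ be the supremum of $\|u_s(\cdot+y)-u_{s'}\|_{\phi_A}$ over
\[
s,s'\in[\sqrt\rho,T],\qquad|s-s'|\le\delta,\qquad|y|\le\sqrt\delta\log(1/\delta).
\]
By \eqref{holder} and Kolmogorov's criterion, $\|\Delta\|_{L^2(\P)}\lesssim\rho^{-1/8}\delta^{1/5}$. The semigroup property, \eqref{wide} and the mild equation give, for $h\le\delta$,
\[
|G_{r+h}(f)-G_r(f)|\lesssim\|p_h*f-f\|_{\phi_A}+h^{1/4}.
\]
Applying this to $f=u_{s_0}^{I,k}$, we find
\[
|a_{I,t-s}(u_s)-a_{I,t-s_0}(u_{s_0})|\lesssim\rho^{-1}(\Delta+\delta^{1/4}).
\]
By Cauchy--Schwarz, freezing costs $\lesssim\rho^{1/2}$.

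The frozen coefficient is $\F_{s_0}$-measurable and $\lesssim1$. So Lemma \ref{Lcan} bounds what remains by $\lesssim\rho^{-12}\ve^\theta$. Choose $\rho$ comparable to a small power of $\ve$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lgrad}]
\emph{Step 1: second differences.} Let $f^{00},f^{10},f^{01},f^{11}\in\U$ satisfy $f^{11}-f^{10}=f^{01}-f^{00}$. Put $m=\|f^{10}-f^{00}\|_1+\|f^{01}-f^{00}\|_1$. We show that if $t\ge\sqrt m$, then
\begin{equation}\label{second}
|G_t(f^{11})-G_t(f^{10})-G_t(f^{01})+G_t(f^{00})|\lesssim m^{1+\theta}.
\end{equation}
Put $R=m^{1/4}$. If $R>R_\Lambda$, the claim follows from \eqref{wide}, so assume $R\le R_\Lambda$.

Couple the four solutions. Choose the initial vectors $(a_{ij})$ to be constant, or to depend on $i$ only, or to depend on $j$ only. The last two groups are given frequencies $|f^{10}-f^{00}|$ and $|f^{01}-f^{00}|$. This is possible because all four functions take values in $[0,1]$.

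Let $X_1,X_2$ be the total masses of the two groups among individuals with initial labels. They are nonnegative supermartingales with nonpositive covariation, so $\E X_1X_2\le m^2$. By \eqref{v0}, at time $R^2$,
\[
\E\min(X_1,X_2)\le(\E X_1X_2)^{1/2}\,\P(X_1>0)^{1/2}\le Cm^{3/2}/R=Cm^{5/4}.
\]
Delete the contribution of $v^1$ from the four solutions at time $R^2$. The resulting functions change by at most $X_1$ in $L^1$ when $i$ changes, and by at most $X_2$ when $j$ changes. So the second difference of $G_{t-R^2}$ at the four solutions is
\[
\lesssim\min(X_1,X_2)+\|v^1_{R^2}\|_1.
\]
Now \eqref{v1} proves \eqref{second}.

\emph{Step 2: equal masses.} Suppose that $f',f''$ agree off $I$ and $\int(f'-f'')=0$. We show that
\begin{equation}\label{equal}
|G_t(f')-G_t(f'')|\lesssim\rho^{1+\theta}.
\end{equation}
Put $R=\rho^{3/4}$; again we may assume $R\le R_\Lambda$. Couple the two solutions, and consider the mild equation for their difference at time $R^2$.

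The initial term has $L^1$-norm at most $C\rho^2/R=C\rho^{5/4}$. By \eqref{J} and \eqref{v1}, the drift term has expected $L^1$-norm $\lesssim\rho R^{1-\gamma}$. The noise in the difference has variance density at most $v$. Let $Z$ be its stochastic convolution, and let $\phi=e^{\dist(x,I)/R}$. Then \eqref{v1} gives $\E\ip{Z^2}\phi\le CR\rho$. By Cauchy--Schwarz, $\E\|Z\|_1\le CR\sqrt\rho=C\rho^{5/4}$. Since $[G_{t-R^2}]_1\lesssim1$, \eqref{equal} follows.

\emph{Step 3.} Suppose that $f+d\in\U$ and $d$ is supported in $I$. Apply \eqref{second} to the equal increments $2^{-k}d$, multiply by $2^{k-1}$, and sum over $k\ge1$. This gives
\[
|G_t(f+d)-G_t(f)-\ip d{\nabla G_t(f)}|\lesssim\rho^{1+\theta}.
\]
Apply this to $f^{I,1}$ and $f^{I,0}$ and subtract. It shows that $a_{I,t}(f)$ is within $\lesssim\rho^\theta$ of the average of $\nabla G_t(f)$ over $I$.

Next apply it to the two functions that agree with $f$ off $I$ and equal the indicator of one half of $I$ on $I$. By \eqref{equal}, the averages of $\nabla G_t(f)$ over the two halves differ by $\lesssim\rho^\theta$. Repeat on dyadic subintervals and use Lebesgue's differentiation theorem.
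\end{proof}

\begin{proof}[Proof of Lemma \ref{Lcan}]
Define $U_t$ as in Proposition \ref{Pocc}, with $\chi=\1_I$. Approximate the H\"older function $q_t(f,\cdot)$ by Lipschitz functions. Proposition \ref{P}(i) then gives
\[
|\E^0_fg(u_t(x))|\lesssim\min(t^{-\gamma/2},t^{-C}\ve^\theta).
\]
Hence $\|U_t\|_\infty\lesssim\ve^\theta$ for $t\le1$.

For $h<t$, write $U_t=U_h+Q^0_hU_{t-h}$. By \eqref{LipU} and \eqref{DF} with $b=0$,
\[
[U_t]_1\lesssim h^{(1-\gamma)/2}+h^{-1}\ve^\theta.
\]
The first term alone suffices when $t\le h$. Optimizing in $h$ gives $[U_t]_1\lesssim\ve^\theta$. Also \eqref{LipU} gives $|\nabla U_t|\lesssim e^{-\dist(x,I)}$. Taking the geometric mean, $|\nabla U_t|\lesssim\ve^\theta e^{-\dist(x,I)/2}$. Insert these bounds in \eqref{exact} and use \eqref{mom}.
\end{proof}

\section{Behavior of the one-point density}\label{S5}
Throughout this section $b=0$, $t\le1$ and $Y=u_t(0)$.

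Let $V^\lambda$ solve $\partial_tV^\lambda=\frac12(V^\lambda)''-\frac12(V^\lambda)^2$ with $V_0^\lambda=\lambda\delta_0$. It is the Laplace exponent of the super-Brownian density, and $V^\lambda\uparrow V$ as $\lambda\uparrow\infty$; see \cite{MMP}. Thus
\begin{equation}\label{levy}
V_t^\lambda(y)=\int_{(0,\infty)}(1-e^{-\lambda x})\,n_{t,y}(dx),
\end{equation}
where $n_{t,y}$ has mass $V_t(y)$ and first moment $p_t(y)$. This formula extends $V^\lambda$, and its equation, to $\re\lambda\ge0$. Put $\dot V^\lambda=\lambda\partial_\lambda V^\lambda$ and $\varrho=|\lambda|/\re\lambda$. By \eqref{levy},
\begin{equation}\label{cx}
\re V^\lambda\ge V^{\re\lambda},\qquad|V^\lambda|\le\varrho V^{\re\lambda},\qquad|\dot V^\lambda|\le\varrho\dot V^{\re\lambda}.
\end{equation}
We also have the scaling relation $V^\lambda_t(y)=t^{-1}V_1^{\lambda\sqrt t}(y/\sqrt t)$.

Let $\varphi_h$ be the centered Gaussian density of variance $h^2$, and put $\pi_h(z)=\E\varphi_h(Y-z)$. We list three lemmas, deduce Proposition \ref{P}, and then prove them.

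\begin{lemma}\label{Lpde}
For a suitable normalization of $\psi$, and for $\re\lambda>0$ and $|\lambda|\ge1$,
\[
\|V_1^\lambda-F\|_1+\|\lambda^\alpha\dot V_1^\lambda-\Gamma(1+\alpha)\psi\|_1\le C|\lambda|^{-\theta}.
\]
For real $\lambda>0$,
\[
V_1^\lambda\ge c(\lambda\wedge1)e^{-y^2/2},\qquad V_1^\lambda+\lambda^\alpha\dot V_1^\lambda\le C(\lambda\wedge1)(1+y^2)e^{-y^2/2}.
\]
\end{lemma}

\begin{lemma}\label{Llap}
There are numbers $0\le q_t(f,0)\le Ct^{-\alpha/2}\log(2/t)$ that satisfy Proposition \ref{P}(ii) and (iii), and a constant $\theta_0\in(0,1)$, such that
\begin{gather}
\P(|Y-z|\le z/2)\le Cz^\alpha t^{-\alpha/2}\log(2/t),\label{crude}\\
\big|\lambda^{1+\alpha}\E[Ye^{-\lambda Y}]-\Gamma(1+\alpha)q_t(f,0)\big|\le C\varrho^4r^{\theta_0}+Cr^{-2}|\lambda|^{-\theta_0}\label{fine}
\end{gather}
for $z>0$, $\re\lambda>0$ and $|\lambda|^{-2}\le r\le t$.
\end{lemma}

\begin{lemma}\label{Lsm}
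The law of $Y$ has a continuous density $\pi$ on $(0,1)$. For each $\kappa>0$ there are $c,C$ such that, if $0<z\le\frac12$, $H=\sqrt{z(z\wedge\sqrt t)}$ and $h\le cH^{1+\kappa}$, then
\[
|\pi(z)-\pi_h(z)|\le C(h/H)^{1/5}\sup_{|z'-z|\le z/4}\pi_h(z')+Ch^{10}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P}]
By symmetry we may consider $z\le\frac12$. Put $z_0=t^{4/\theta_0}/2$.

\emph{Case 1: $z\le z_0$.} Here $H=z$. Take $\kappa=\theta_0^2/32$, $h=cz^{1+\kappa}$ and $r=z^{\theta_0/4}$. With $\lambda=1/z+i\xi$,
\[
\varphi_h(y-z)=\frac1{2\pi}\int e^{-\lambda(y-z)+\lambda^2h^2/2}\,d\xi .
\]
The measure $y^\alpha\1_{\{y>0\}}dy$ has Laplace transform $\Gamma(1+\alpha)\lambda^{-1-\alpha}$. So \eqref{fine} gives
\[
\Big|\E[Y\varphi_h(Y-z)]-q_t(f,0)\int_0^\infty y^\alpha\varphi_h(y-z)\,dy\Big|\le Cz^\alpha\big((z/h)^4r^{\theta_0}+r^{-2}z^{\theta_0}\big)\le Cz^{\alpha+\kappa}.
\]
The kernel is negligible outside $|y-z|\le z^{1+\kappa/2}$. Therefore
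\[
|z^{1-\alpha}\pi_h(z)-q_t(f,0)|\le C(1+q_t(f,0))z^{\kappa/2}.
\]
The same holds at $z'$ with $|z'-z|\le z/4$. Lemma \ref{Lsm} now yields
\begin{equation}\label{edge}
|q_t(f,z)-q_t(f,0)|\le C(1+q_t(f,0))z^\theta .
\end{equation}

\emph{Case 2: $z\ge z_0$.} Now $H\ge ct^{4/\theta_0}$. Take $h=cH^{1+\kappa}$, with $\kappa$ small. Lemma \ref{Lsm} gives
\[
\pi(z)\le Ch^{-1}\P(|Y-z|\le z/2)+C.
\]
If $z\le\sqrt t$, use \eqref{crude}. If $z\ge\sqrt t$, bound the probability by $1$ and use $H^{-1}=z^{-1/2}t^{-1/4}$. In both cases
\[
\pi(z)\le Cz^{\alpha-1}t^{-\max(\alpha,1/2)/2-4\kappa/\theta_0}\log(2/t).
\]
For small $\kappa$ this proves the upper bound in (i).

It remains to prove H\"older continuity. We now know that $\pi_h\le C/(tz)$ near $z$ for small $h$. So Lemma \ref{Lsm} gives $|\pi-\pi_h|\le C(tz)^{-C}h^{1/5}$ near $z$, while $|\pi_h'|\le Ch^{-2}$. Thus $q_t(f,\cdot)$ is H\"older near $z$, with a fixed exponent and constant $C(tz)^{-C}$. Use this when $|z-z'|$ is smaller than a large power of $z$, and use \eqref{edge} otherwise. The estimate \eqref{edge} holds for all $z\le\frac12$ if its constant is replaced by $Ct^{-C}$. This completes (i).
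\end{proof}

\begin{proof}[Proof of Lemma \ref{Lpde}]
Write $\lambda=\omega e^{s/2}$ with $|\omega|=1$. Put $E_s=F-V_1^\lambda$ and $G_s=\lambda^\alpha\dot V_1^\lambda$. Then $|E_s|\le F$, and by scaling
\[
\partial_sE=(\mathcal A-F+\tfrac12E)E,\qquad\partial_sG=(\mathcal A-F+\tfrac\alpha2+E)G .
\]
Suppose that $\|E_s\|_\infty\to0$. Then $E_s$ decays exponentially in $\mathcal H$. It also decays exponentially in sup norm, because $|E_{s+1}|\le e^{\mathcal A}|E_s|$ and $e^{\mathcal A}$ maps $\mathcal H$ into $L^\infty$. By Gronwall's lemma, $G_s$ is bounded in $\mathcal H$. By the spectral gap, it converges exponentially fast to $c(\omega)$ times the top eigenfunction.

For $\omega=1$, the hypothesis holds by Dini's theorem. The projection of $G_s$ on the top eigenfunction is positive and increasing, since $E\ge0$. So $c(1)>0$, and this fixes the normalization of $\psi$. It follows that for some $y_0$, $\dot V_1^\lambda(y_0)$ does not decay exponentially in $\lambda$. Hence the support of $n_{1,y_0}$ accumulates at $0$, and so it lies in no coset of a lattice. Therefore
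\[
|F(y_0)-V_1^\omega(y_0)|<F(y_0)\qquad\text{whenever }|\omega|=1,\ \re\omega\ge0.
\]
By continuity and compactness, $F-|F-V_1^\omega|\ge c\1_I$ for an interval $I$, uniformly in $\omega$.

By Kato's inequality, $V_t-|V_t-V_t^\omega|$ is a supersolution of the equation for $V$. By Jensen's inequality, the average of $V^{c|I|}_{t-1}(\cdot-x)$ over $x\in I$ is a subsolution, with data $c\1_I$ at time $1$. After rescaling, this average converges uniformly to $F$. So $\|E_s\|_\infty\to0$ uniformly in $\omega$.

The limit $c(\omega)$, viewed as a function of $\lambda$, is a locally uniform limit of analytic functions and is constant on rays. It is therefore constant. Since the $\mathcal H$-norm dominates the $L^1$-norm, the first assertion follows.

Now let $\lambda$ be real. For $\lambda\le1$, the Feynman--Kac formula and $V^\lambda\le\lambda p$ give $V_1^\lambda\ge c\lambda p_1$. Monotonicity in $\lambda$ then gives the lower bound for all $\lambda$. Also $\dot V_1^\lambda\le V_1^\lambda\le\min(\lambda p_1,F)$.

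It remains to bound $G_s$ for $s\ge0$. It is bounded in sup norm, by smoothing, and it is a subsolution of $\partial_sG=(\mathcal A+\frac12)G$. The function $(y^2-1)e^{-y^2/2}$ is a stationary solution of this equation, and it is positive on $\{|y|\ge2\}$. The maximum principle on that set finishes the proof.
\end{proof}

The last two proofs use a simple concentration bound. Let $\nu$ be a probability measure, and put $N=\int u_{s+h}\,d\nu$ and $\bar N=\int p_h*u_s\,d\nu$. The martingale $r\mapsto\int p_{s+h-r}*u_r\,d\nu$ has quadratic variation rate at most $(2\pi(s+h-r))^{-1/2}$ times its value. The exponential supermartingale for Feller's diffusion gives
\begin{equation}\label{feller}
\E[e^{\vartheta N}\mid\F_s]\le\exp\Big(\frac{\vartheta\bar N}{1-\vartheta\sqrt h/2}\Big),\qquad-\infty<\vartheta<2/\sqrt h.
\end{equation}
In particular,
\begin{equation}\label{conc}
\P\big(|N-\bar N|>K(\bar N^{1/2}h^{1/4}+h^{1/2})\bigm|\F_s\big)\le2e^{1-K}.
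\end{equation}

\begin{proof}[Proof of Lemma \ref{Llap}]
Write $r=t-s$, and put $M_s=\ip{u_s}{V_r^\lambda}$ and $\Xi_s=\ip{u_s}{\dot V^\lambda_r}e^{-M_s}$. Then $\Xi_t=\lambda Ye^{-\lambda Y}$. By It\^o's formula, $e^{-M}$ has drift $-\frac12e^{-M}\ip{u^2}{(V^\lambda)^2}$. Differentiating in $\lambda$, we see that $\Xi$ has drift
\[
D_s=e^{-M_s}\Big[\ip{u_s^2}{V_r^\lambda\dot V_r^\lambda}-\tfrac12\ip{u_s^2}{(V_r^\lambda)^2}\ip{u_s}{\dot V_r^\lambda}\Big].
\]
We claim that
\begin{equation}\label{D}
|\lambda|^\alpha\,\E|D_s|\le C\varrho^4r^{-\alpha/2}(r\wedge s)^{-1/2}\log^3(2/r).
\end{equation}

By \eqref{cx}, it suffices to bound the two terms of $D_s$ for real $\lambda$. Put
\[
\Gamma_r(y)=(\lambda\sqrt r\wedge1)r^{-1}e^{-y^2/2r},\qquad N=\ip{u_s}{\Gamma_r}.
\]
Apply Lemma \ref{Lpde} on $\{y^2\le20r\log(2/r)\}$, and use $u\le1$ on the complement. This gives
\[
\lambda^\alpha|D_s|\le Cr^{-\alpha/2}\log^3(2/r)\big[e^{-cN}\ip{u_s^2}{\Gamma_r^2}+1\big].
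\]
Condition at time $s-h$, where $h=r\wedge s$. Put $\bar u=p_h*u_{s-h}$ and $\bar N=\ip{\bar u}{\Gamma_r}$. By \eqref{feller}, \eqref{conc} and Cauchy--Schwarz,
\[
\E[e^{-cN}u_s(y)^2\mid\F_{s-h}]\le Ce^{-c'\bar N}(\bar u(y)^2+h).
\]
The inequality $(y-y')^2/h+y^2/r\ge y'^2/(h+r)$ gives $\bar u\,\Gamma_r\le Ch^{-1/2}\bar N$. Hence
\[
\E\big[e^{-cN}\ip{u_s^2}{\Gamma_r^2}\big]\le Ch^{-1/2}+Chr^{-3/2}\le Ch^{-1/2},
\]
which proves \eqref{D}.

Since $\alpha<1$, integration of \eqref{D} gives $|\lambda|^\alpha|\E\Xi_t-\E\Xi_{t-r}|\le C\varrho^4r^{\theta_0}$ for all $r\le t$. For real $\lambda$, Lemma \ref{Lpde} gives $\lambda^\alpha\Xi_0\le Ct^{-\alpha/2}\log(2/t)$. Taking $r=t$ and $\lambda=1/z$ proves \eqref{crude}.

If $|\lambda|^2r\ge1$, then Lemma \ref{Lpde} and scaling give
\[
|\lambda^\alpha\Xi_{t-r}-\Gamma(1+\alpha)\Theta_r(u_{t-r})|\le Cr^{-2}|\lambda|^{-\theta_0},
\]
after decreasing $\theta_0$ if necessary. So $\lambda^\alpha\E\Xi_t$ converges as $\lambda\to+\infty$. Call the limit $\Gamma(1+\alpha)q_t(f,0)$. Then
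\[
|q_t(f,0)-\E\Theta_r(u_{t-r})|\le Cr^{\theta_0},\qquad r\le t.
\]
This proves \eqref{fine}, and the choice $r=t$ proves Proposition \ref{P}(ii).

For (iii), put $m(s)=s^{-1}\int f(y)e^{-y^2/2s}dy$. By Lemma \ref{Lpde},
\[
\Theta_s(f)\le Cs^{-\alpha/2}\big(3m(s)+2sm'(s)\big)e^{-cm(s)}.
\]
Integrate over $(0,t)$, treating the term containing $m'$ by parts. The result is at most $Ct^{1-\alpha/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lsm}]
Put
\[
d_0=z\wedge\sqrt t,\quad\ve=(h/H)^{1/5},\quad d=\ve^8d_0,\quad k=\sqrt{zd}=h/\ve,\quad K=\log^2(1/h).
\]
All of $z,d_0,d,\ve$ are at least a fixed power of $h$. Also $\ve\le h^{c}$, with $c$ depending on $\kappa$, and $k\le\ve^4z$. In this proof, $X\prec X'$ means $X\le K^CX'$. An event or an error is \emph{negligible} if its probability or size is $O(h^n)$ for every $n$.

\emph{Step 1: $u$ is nearly constant near $(t,0)$.} We work on $\{Y\le2z\}$, outside negligible events. By \eqref{conc}, $p_{d_0^2}*u_{t-d_0^2}(0)\prec z$.

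If $a\in[d_0^2/2,d_0^2]$, $|y|\le d_0/K$ and $|y'|\le Kd_0$, then $p_a(y-y')\le Cp_{d_0^2}(y')$. Larger $y'$ contribute negligibly. A second application of \eqref{conc} gives
\[
u_s(y)\prec z\qquad\text{for }t-d_0^2/2\le s\le t,\ |y|\le d_0/K.
\]
This holds simultaneously in $(s,y)$, by a union bound over a net of polynomial size and the usual H\"older estimate for $u$.

Now use the mild equation started at time $t-d_0^2/K^4$. Over parabolic distances at most $2Kd$ from $(t,0)$, its initial term changes by $\prec zd/d_0$. The increments of its stochastic term have quadratic variation $\prec zd$. The exponential martingale inequality and the same net argument give
\begin{equation}\label{flat}
|u_s(y)-Y|\prec\ve^4z\qquad\text{for }t-d^2\le s\le t,\ |y|\le Kd.
\end{equation}

\emph{Step 2: freezing the noise coefficient.} Put $M=p_{d^2}*u_{t-d^2}(0)$ and
\[
\tilde Y=M+\sigma(z)\int_{t-d^2}^t\!\int p_{t-s}(y)\,W(ds\,dy),\qquad\mathcal E=\{|M-z|\le K^3k\}.
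\]
Given $\F_{t-d^2}$, the variable $\tilde Y$ is Gaussian with variance comparable to $k^2$. By \eqref{conc}, up to negligible events,
\[
\{|Y-z|\le Kh\}\subset\mathcal E\subset\{|Y-z|\le2K^3k\}.
\]
On $\mathcal E$, \eqref{flat} gives $|\sigma(u_s(y))-\sigma(z)|\prec\ve^4\sqrt z$ in the region appearing there. Hence $|Y-\tilde Y|\prec\ve^4k$ on $\mathcal E$.

Let $\chi=\varphi_h-\varphi_{2h}$. Then $|\chi'|\le Ch^{-2}$ and $|\E[\chi(\tilde Y-z)\mid\F_{t-d^2}]|\le Ch^2k^{-3}$. Up to negligible errors,
\[
|\E\chi(Y-z)|\prec(\ve^4kh^{-2}+h^2k^{-3})\,\P(\mathcal E),\qquad\P(\mathcal E)\prec k\sup_{|z'-z|\le\ve^3z}\pi_{2h}(z').
\]
Since $k=h/\ve$, the product of the prefactors is $2\ve^2$. Absorbing the logarithms, we obtain
\begin{equation}\label{step}
|\pi_h(z)-\pi_{2h}(z)|\le C\ve\sup_{|z'-z|\le\ve^3z}\pi_{2h}(z')+Ch^{10}.
\end{equation}
The same proof works with $z$ replaced by any point of $[z/2,3z/2]$.

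\emph{Step 3: iteration.} Apply \eqref{step} at $h/2,h/4,\dots$. The corresponding values of $\ve$ decrease geometrically. So the suprema of $\pi_{2^{-j}h}$ over slightly shrinking neighbourhoods of $z$ stay below
\[
C\sup_{|z'-z|\le z/4}\pi_h(z')+Ch^{10}.
\]
The increments in \eqref{step} are then summable, and $\pi_{2^{-j}h}$ converges locally uniformly. Its limit is a continuous density for the law of $Y$, and it satisfies the stated bound. Symmetry covers $z\ge\frac12$.
\end{proof}

\end{document}
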